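\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A bathtub proof of a Lieb--Thirring type inequality]{A bathtub proof of the Lieb--Thirring inequality with gradient correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiringer and Solovej \cite{SS} bounded the kinetic energy of fermions from below by a nearly semiclassical term minus a gradient correction. We give a shorter proof of their theorem, with the same constants, by applying the bathtub principle to one explicit function on momentum space. The same proof works for the fractional Laplacian.
\end{abstract}


\maketitle

Consider a trace-class operator $0\leq\gamma\leq 1$ on $L^2(\R^d)$, for instance the one-particle density matrix of a system of spinless fermions. By the spectral theorem, $\gamma=\sum_n |u_n\rangle\langle u_n|$ with orthogonal functions $u_n$. We collect these into a single function $u=(u_n)_n:\R^d\to\ell^2$, so that the density and the kinetic energy of $\gamma$ are
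$$
\rho=|u|^2, \qquad \Tr(-\Delta)\gamma=\|\nabla u\|_2^2 .
$$
The Lieb--Thirring inequality \cite{LT} says that the kinetic energy is at least a constant times $\int\rho^{1+2/d}$. The semiclassical prediction for this constant is
$$
C_d^{\rm TF}=\frac{d}{d+2}\,4\pi\,\Gamma(1+d/2)^{2/d}.
$$
Background can be found in \cite{FLW}. For recent work on sharp constants, which is not used here, see \cite{RS,Lift}.

Nam \cite{Nam} showed that every constant below $C_d^{\rm TF}$ becomes admissible once a multiple of $\|\nabla\sqrt\rho\|_2^2$ is added to the kinetic energy. Seiringer and Solovej \cite{SS}, adapting a construction of Lewin, Lieb and Seiringer \cite{LLS}, improved this multiple and gave the simplest earlier proof known to us. They localize near the level sets of a positive auxiliary function $f$ with a continuous IMS formula, subtract the potential $f^2$, and bound the resulting energy by a phase space integral. They then set $f=c\rho^{1/d}$ and optimize over $c$.

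We keep their cutoff functions and, as they do, test the condition $\gamma\leq1$ on plane waves multiplied by a cutoff. The new step is to dilate the localized pieces to a common Fermi momentum and then add up their momentum distributions. This gives one bounded function on $\R^d$, to which the bathtub argument of Li and Yau \cite{LY} for Dirichlet eigenvalues applies unchanged. The auxiliary potential, the phase space integral and the optimization all drop out. The operator IMS formula is replaced by an elementary inequality at two points, related to the nonlocal localization formula in \cite{LiebYau}. It requires neither smoothness nor strict positivity of $\rho$.

The following is \cite[Thm.~1]{SS}, with the gradient term moved to the left.

\begin{theorem}\label{thm:main}
Suppose that $\eta:(0,\infty)\to\R$ is locally absolutely continuous and satisfies
\begin{equation}\label{norm}
\int_0^\infty\eta(t)^2\,\frac{dt}t=\int_0^\infty\eta(t)^2\,t\,dt=1 ,
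\end{equation}
and put
$$
A=\int_0^\infty\eta(t)^2\,t^{d+1}\,dt,\qquad \kappa=\frac4{d^2}\int_0^\infty\eta'(t)^2\,t\,dt .
$$
Then every trace-class operator $0\leq\gamma\leq1$ on $L^2(\R^d)$ and its density $\rho$ obey
\begin{equation}\label{main}
\Tr(-\Delta)\gamma+\kappa\int_{\R^d}|\nabla\sqrt\rho|^2\geq \frac{C_d^{\rm TF}}{A^{2/d}}\int_{\R^d}\rho^{1+2/d}.
\end{equation}
\end{theorem}

The example in \cite{SS}, a Gaussian in $\ln t$, has $A^{-2/d}=e^{-\epsilon(1+d/2)}$ and $\kappa=2/(d^2\epsilon)$, where $\epsilon>0$ is arbitrary. As observed in \cite{Nam}, the gradient term can be absorbed by the Hoffmann-Ostenhof inequality \cite{HO}
\begin{equation}\label{HO}
\|\nabla\sqrt\rho\|_2^2\leq\Tr(-\Delta)\gamma ,
\end{equation}
so \eqref{main} contains the Lieb--Thirring inequality.

Because the localization error is estimated through differences, the proof extends to fractional powers of $-\Delta$, including the relativistic kinetic energy $\sqrt{-\Delta}$. We have not seen this extension in the literature.

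\begin{theorem}\label{thm:frac}
Let $0<s<1$. In Theorem~\ref{thm:main}, replace the second condition in \eqref{norm} by $\int_0^\infty\eta(t)^2t^{2s-1}dt=1$, and put $A_s=\int_0^\infty\eta(t)^2t^{d+2s-1}dt$. Then
\begin{equation}\label{frac}
\Tr(-\Delta)^s\gamma+\kappa\,\|(-\Delta)^{s/2}\sqrt\rho\|_2^2\geq\frac{C_{d,s}^{\rm TF}}{A_s^{2s/d}}\int_{\R^d}\rho^{1+2s/d},
\end{equation}
where $C_{d,s}^{\rm TF}=\frac d{d+2s}(4\pi)^s\,\Gamma(1+d/2)^{2s/d}$ is the semiclassical constant.
\end{theorem}

We use two standard facts. One is the Sobolev embedding $H^s(\R^d)\subset L^{2+4s/d}(\R^d)$ for $0<s\leq1$ (see \cite{LL,DPV}), which serves only to show that an integral is finite. The other is that, for scalar or $\ell^2$-valued $w\in L^2(\R^d)$,
\begin{equation}\label{diff}
\|\nabla w\|_2^2=\lim_{h\to0}\frac1{h^2}\sum_{j=1}^d\int_{\R^d}|w(x+he_j)-w(x)|^2\,dx\in[0,\infty].
\end{equation}
This follows from Plancherel's theorem, since $h^{-2}|e^{ihk_j}-1|^2$ is at most $k_j^2$ and tends to $k_j^2$. Together with the triangle inequality in $\ell^2$, it also proves \eqref{HO}.

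\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gamma\neq0$ and that $\Tr(-\Delta)\gamma$, $A$ and $\kappa$ are finite. Then $I=\int\rho^{1+2/d}$ is finite by \eqref{HO} and the Sobolev embedding. For $t>0$ let $\theta_t=\eta(t\rho^{-1/d})$, with $\theta_t=0$ where $\rho=0$, and define
$$
v_t=\theta_tu,\qquad m(p)=\int_0^\infty|\widehat{v_t}(tp)|^2\,t^{d+1}\,dt ,
$$
where the hat denotes the unitary Fourier transform. We claim that
\begin{equation}\label{three}
\int m=I,\qquad m\leq\frac{AI}{(2\pi)^d},\qquad \int p^2\,m\leq\|\nabla u\|_2^2+\kappa\|\nabla\sqrt\rho\|_2^2 .
\end{equation}
The theorem then follows from the bathtub principle. Let $m_*$ equal $AI/(2\pi)^d$ on the ball $\{|p|\leq R\}$ of volume $(2\pi)^d/A$, and $0$ elsewhere. Then $\int m_*=\int m$ and $(p^2-R^2)(m-m_*)\geq0$, so
$$
\int p^2\,m\geq\int p^2\,m_*=\frac d{d+2}R^2I=\frac{C_d^{\rm TF}}{A^{2/d}}\,I .
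$$

To prove \eqref{three}, substitute $t\to t\rho(x)^{1/d}$ at fixed $x$ to get
$$
\int_0^\infty\|v_t\|_2^2\,t\,dt=I,\qquad\int_0^\infty\|\theta_t\|_2^2\,t^{d+1}\,dt=AI .
$$
In particular, $v_t$ and $\theta_t$ are square integrable for almost every $t$. By Plancherel's theorem, the first identity says that $\int m=I$. The second gives the bound on $m$, because $\gamma\leq1$ implies
$$
(2\pi)^d\,|\widehat{v_t}(k)|^2=\langle\theta_te^{ikx}|\gamma|\theta_te^{ikx}\rangle\leq\|\theta_t\|_2^2 .
$$

For the last claim, let $\xi_r(t)=\eta(tr^{-2/d})$ for $r>0$. In the norm of $L^2(dt/t)$ we have $\|\xi_r\|=1$ and $\|\partial_r\xi_r\|^2=\kappa/r^2$. Hence, by Cauchy--Schwarz,
$$
\|\xi_a-\xi_b\|^2\leq(b-a)\int_a^b\frac{\kappa}{r^2}\,dr=\kappa\,\frac{(a-b)^2}{ab}.
$$
Taking $a=|u(x)|$, $b=|u(y)|$ and expanding the square, we find
\begin{align}
\int_0^\infty|v_t(x)-v_t(y)|^2\,\frac{dt}t&=|u(x)-u(y)|^2+\re\langle u(x),u(y)\rangle\,\|\xi_a-\xi_b\|^2\nonumber\\
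&\leq|u(x)-u(y)|^2+\kappa\,\big(\sqrt{\rho(x)}-\sqrt{\rho(y)}\big)^2 .\label{two}
\end{align}
(If $ab=0$, the term containing $\xi$ is absent.) Now Plancherel's theorem, followed by \eqref{diff}, Fatou's lemma and \eqref{two}, gives
\[
\int p^2\,m=\int_0^\infty\|\nabla v_t\|_2^2\,\frac{dt}t\leq\|\nabla u\|_2^2+\kappa\|\nabla\sqrt\rho\|_2^2 .\qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{thm:frac}. The role of \eqref{diff} is taken by
\begin{equation}\label{gag}
\|(-\Delta)^{s/2}w\|_2^2=c_{d,s}\iint_{\R^d\times\R^d}\frac{|w(x)-w(y)|^2}{|x-y|^{d+2s}}\,dx\,dy .
\end{equation}
This holds by Plancherel's theorem, because $\int|e^{ikz}-1|^2|z|^{-d-2s}dz$ is a positive multiple of $|k|^{2s}$. We may again assume that $\gamma\neq0$ and that $\Tr(-\Delta)^s\gamma=\|(-\Delta)^{s/2}u\|_2^2$, $A_s$ and $\kappa$ are finite. Then $\sqrt\rho\in H^s$ by \eqref{gag} and the triangle inequality, so $I_s=\int\rho^{1+2s/d}$ is finite. With the same $v_t$ as before, put
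$$
m_s(p)=\int_0^\infty|\widehat{v_t}(tp)|^2\,t^{d+2s-1}\,dt .
$$
The substitution $t\to t\rho(x)^{1/d}$ now gives $\int m_s=I_s$ and $m_s\leq A_sI_s/(2\pi)^d$. Inequality \eqref{two} used only the first condition in \eqref{norm}. Integrating it against the kernel in \eqref{gag} shows that
$$
\int|p|^{2s}\,m_s=\int_0^\infty\|(-\Delta)^{s/2}v_t\|_2^2\,\frac{dt}t
$$
is at most the left side of \eqref{frac}. Comparison with the ball of volume $(2\pi)^d/A_s$ and radius $R$ gives $\int|p|^{2s}m_s\geq\frac d{d+2s}R^{2s}I_s$, which is the right side of \eqref{frac}. This proves Theorem~\ref{thm:frac}.

The constant in \eqref{frac} can be brought arbitrarily close to the semiclassical one. As in \cite{SS}, choose $\eta>0$ so that $\ln t$ is Gaussian under the probability measure $\eta(t)^2dt/t$, now with mean $-s\epsilon/2$ and variance $\epsilon/2$. The mean of $t^a$ is then $e^{\epsilon a(a-2s)/4}$, so the normalization holds, and $\kappa=2/(d^2\epsilon)$. Thus, for all $\epsilon>0$ and $0<s\leq1$,
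$$
\Tr(-\Delta)^s\gamma+\frac2{d^2\epsilon}\,\|(-\Delta)^{s/2}\sqrt\rho\|_2^2\geq C_{d,s}^{\rm TF}\,e^{-\epsilon s(s+d/2)}\int_{\R^d}\rho^{1+2s/d}.
$$

\end{document}
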